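# Deciding the equivalence of randomised wireless networks of unbounded size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contextual equivalence for wireless networks in which broadcasts take time and may collide, stations toss coins, and new stations are created at run time. The language is the calculus CCCP of Cerone, Hennessy and Merro, over a finite set of values, with one prefix generalised. It is Turing complete. We prove that its weak reduction barbed congruence is nevertheless decidable, and ACKERMANN-complete, provided no station is created inside the scope of a private channel. Without this proviso, one private channel makes it undecidable. The proof characterises the congruence by a bisimilarity on distributions, and shows that this bisimilarity is given by a submodule over a polynomial ring.

## 1. Introduction

A medium access (MAC) protocol lets wireless stations share a channel on which simultaneous transmissions destroy each other. Such protocols usually resolve conflicts by tossing coins, and they are meant to work however many stations turn up. Process calculi for this layer [17, 19, 4] make precise the claim that one network can replace another.

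In the calculus CCCP of Cerone, Hennessy and Merro [4], a network is a configuration $\Gamma\triangleright W$, where $W$ is the code of the stations and $\Gamma$ records the transmissions in progress. Networks are compared by *reduction barbed congruence*, and congruences are proved by exhibiting bisimulations by hand. There are no probabilities, and the number of stations is fixed by the text of $W$.

We ask whether the congruence can be *decided* once both limitations are removed. To this end we replace the prefix $\tau.P$ by
$$\tau.(p_1W_1\oplus\dots\oplus p_nW_n),$$
which behaves as the network $W_j$ with probability $p_j$. The resulting systems have infinitely many states. They combine probability with nondeterminism, and they can simulate counter machines exactly. Call a term *tame* if it creates no station inside a channel restriction. Our results are the following.

- On the whole calculus, reduction barbed congruence coincides with a weak bisimilarity on distributions (Theorems 4.3 and 4.7).
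- **On tame terms, reduction barbed congruence is decidable** (Theorem 5.5). This is the main result.
- The problem is ACKERMANN-complete (Theorem 6.2), and it becomes undecidable if stations may be created under a single restriction (Theorem 6.1).

The idea is algebraic. A tame network is a multiset over a finite set of components, that is, a monomial. A distribution of networks is then a polynomial, and parallel composition is multiplication. Because of nondeterminism a polynomial has a whole polytope of successors. Even so, the differences of equivalent distributions form a linear space, which is closed under multiplication. An effective form of Hilbert's basis theorem then bounds the number of time slots needed to tell two networks apart.

To our knowledge this is the first decision procedure for a weak probabilistic contextual equivalence in a Turing-complete process calculus. It does not conflict with the undecidability of halting, because the equivalence hides internal steps but not the passage of time.

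Section 2 presents the calculus and its contextual equivalence. Section 3 gives the extensional semantics and its linear structure, and Section 4 proves full abstraction. Section 5 contains the decision procedure and Section 6 the lower bounds. Section 7 discusses related work. Some technical proofs are in the Appendix.

## 2. The calculus

### 2.1. Syntax

We assume infinitely many channels $c,d,\dots$ and a finite set of values containing $\mathsf{ok}$ and $\mathsf{err}$. Each value $v$ has a transmission time $\delta_v\ge1$, and $\delta_{\mathsf{ok}}=1$. In decision problems the values and their times are part of the input.

A *channel state* $\gamma$ is either *idle* or a pair $(n,v)$ with $1\le n\le\max_w\delta_w$. In the second case the channel is *exposed*, and will deliver $v$ after $n$ slots. An *environment* $\Gamma$ gives each channel a state, and exposes finitely many channels. Terms are defined by
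$$
\begin{aligned}
W&::=P\ \big|\ c[z].P\ \big|\ W\,|\,W\ \big|\ \nu c{:}\gamma.W\\
P,Q&::=\mathsf{nil}\ \big|\ c!\langle u\rangle.P\ \big|\ \lfloor c?(z).P\rfloor Q\ \big|\ \sigma.P\ \big|\ [b]P,Q\ \big|\ P+Q\ \big|\ X\ \big|\ \mathsf{fix}\,X.P\ \big|\ \tau.\textstyle\bigoplus_jp_jW_j .
\end{aligned}
$$
Here $u$ is a value or a data variable, and the test $b$ is $u=u'$ or $\mathsf{exp}(c)$. The $p_j$ are finitely many positive rationals with sum 1. The term $\lfloor c?(z).P\rfloor Q$ listens on $c$ for one slot and times out to $Q$. The *active receiver* $c[z].P$ is in the middle of a reception. We abbreviate $c!\langle\mathsf{ok}\rangle.\mathsf{nil}$ to $c!$.

As in [4], recursion is guarded: in $\mathsf{fix}\,X.P$, each occurrence of $X$ lies beneath a broadcast, a receiver, a delay or a test. The prefix $\tau$ is not a guard. We use mutually recursive equations as shorthand for nested $\mathsf{fix}$.

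Terms are identified up to renaming of bound names, associativity, commutativity and idempotence of $+$, and the commutative monoid laws for $|$ and $\mathsf{nil}$. A closed term is therefore a finite multiset of *components*, each of which is a station $P$, an active receiver or a restriction.

A *configuration* $x=\Gamma\triangleright W$ has $W$ closed. Its *channels* are those free in $W$ or exposed in $\Gamma$. We write $E(x)$ for its set of exposed channels, and $x|V$ for $\Gamma\triangleright W|V$.

A term is *coin-free* if each $\tau$-prefix has one branch. It is *tame* if, in each subterm $\nu c{:}\gamma.W$, the body $W$ has no free process variables and all branches of $\tau$-prefixes in $W$ are station terms $P$. All terms of [4] are tame, and so are all restriction-free terms. A tame term may create unboundedly many subnetworks, each with its own private channels.

**Example 2.1.** Slotted ALOHA with random arrivals, an unbounded backlog and an access point is the tame term $\mathit{Src}\,|\,\mathit{AP}$, where
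$$
\begin{aligned}
\mathit{Src}&=\tau.\big(\lambda\,(\sigma^3.\mathit{Src}\,|\,A)\oplus(1-\lambda)\,\sigma^3.\mathit{Src}\big),\\
A&=\tau.\big(p\;c!\langle\mathsf{ok}\rangle.\sigma.\lfloor a?(z).\mathsf{nil}\rfloor A\ \oplus\ (1-p)\,\sigma^3.A\big),\\
\mathit{AP}&=\big\lfloor c?(z).[z=\mathsf{ok}]\,a!\langle\mathsf{ok}\rangle.\mathit{AP},\ \sigma.\mathit{AP}\big\rfloor\,\sigma^2.\mathit{AP}.
\end{aligned}
$$

### 2.2. Intensional semantics

Transitions are labelled $c!v$, $c?v$, $\tau$ or $\sigma$. Each label updates the environment.

- The labels $c!v$ and $c?v$ turn an idle $c$ into $(\delta_v,v)$. If $c$ is in state $(n,w)$ they cause a collision, and its state becomes $(\max(n,\delta_v),\mathsf{err})$.
- The label $\sigma$ decrements all residual times. A channel in state $(1,v)$ becomes idle.
- The label $\tau$ changes nothing.

Relative to an environment $\Gamma$, the basic transitions are as follows.

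| Term | Label | Result | Condition |
|---|---|---|---|
| $c!\langle v\rangle.P$ | $c!v$ | $\sigma^{\delta_v}.P$ | |
| $\lfloor c?(z).P\rfloor Q$ | $c?v$ | $c[z].P$ | $c$ idle |
| $\lfloor c?(z).P\rfloor Q$ | $\tau$ | $c[z].P\{\mathsf{err}/z\}$ | $c$ exposed |
| $\lfloor c?(z).P\rfloor Q$ | $\sigma$ | $Q$ | $c$ idle |
| $[b]P,Q$ | $\tau$ | $\sigma.P$, respectively $\sigma.Q$ | $b$ true, respectively false |
| $\tau.\bigoplus_jp_jW_j$ | $\tau$ | $W_j$ with probability $p_j$ | |
| $\sigma.P$ | $\sigma$ | $P$ | |
| $\mathsf{nil}$ | $\sigma$ | $\mathsf{nil}$ | |
| $c[z].P$ | $\sigma$ | $c[z].P$ | $\Gamma(c)=(n,v)$, $n>1$ |
| $c[z].P$ | $\sigma$ | $P\{v/z\}$ | $\Gamma(c)=(1,v)$ |
| $c[z].P$ | $\sigma$ | $P\{\mathsf{err}/z\}$ | $c$ idle |

The structural rules are these.

- A recursive term behaves as its unfolding.
- A sum inherits the broadcasts, receptions and $\tau$-moves of its summands. It performs $\sigma$, componentwise, when both summands do.
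- A station or active receiver that obtains no $c?v$-transition from the preceding rules *ignores* the input: it has a $c?v$-transition to itself.
- In $W_1|W_2$ the $\tau$-moves interleave, and $c?v$ and $\sigma$ are performed jointly. A $c!v$ of one side combines with a $c?v$ of the other to give $c!v$.
- The term $\nu c{:}\gamma.W$ moves as $W$ does under $\Gamma[c\mapsto\gamma]$, and updates $\gamma$ accordingly. Broadcasts on the bound channel become $\tau$, and there are no external inputs on it.

Apart from the new prefix, this is the semantics of [4], completed by the last row of the table. That row never applies to the well-formed configurations of [4], and it saves us from carrying a well-formedness hypothesis.

A configuration is *stable* if it has no broadcast and no $\tau$-transition. The *view* of a channel is "idle" if it is idle, $v$ if its state is $(1,v)$, and "busy" otherwise.

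**Lemma 2.2.**

1. A term has finitely many transitions with each label. It broadcasts only on its free channels, and transitions create no free channels.
2. The transitions of $W$ other than $\sigma$ depend only on which of its free channels are exposed. There is always a $c?v$-transition, and its possible results do not depend on $v$. If $c$ is exposed or not free in $W$, the only result is $W$.
3. A configuration has a $\sigma$-transition if and only if it is stable. The resulting term is unique, and depends on $\Gamma$ only through the views of the free channels.
4. There is a *rank* $r(W)\in\mathbb N$, additive over $|$, which strictly decreases under broadcasts and in every branch of a $\tau$-transition, and does not increase under inputs.

*Proof.* See the Appendix. ∎

### 2.3. Reduction semantics

A *measure* $\mu$ is a finite nonnegative real combination of configurations. Its mass is $|\mu|$, and it is a *distribution* if $|\mu|=1$. We use $\Delta,\Theta,\Xi$ for distributions, and extend $x|W$ linearly to $\mu|W$.

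A broadcast or a $\tau$-transition, together with its update of the environment, gives an *instantaneous reduction* $x\to_i\Delta$. A $\sigma$-transition gives a *timed reduction* $x\to_\sigma x'$. Let $\Rightarrow$ be the reflexive and transitive closure of the steps
$$\mu+q\,x\ \longmapsto\ \mu+q\,\Delta\qquad(q>0,\ x\text{ reduces to }\Delta).$$
Let $\Rightarrow_i$ be the same relation restricted to instantaneous reductions.

**Lemma 2.3.** Both $\Rightarrow$ and $\Rightarrow_i$ are closed under nonnegative linear combinations, and a derivation from $\mu+\nu$ is the sum of a derivation from $\mu$ and one from $\nu$. Moreover, for measures $\mu,\mu'$, we have $\mu\Rightarrow_i\mu'$ if and only if
$$\mu'=\mu+\sum_{x\to_i\Delta}t_{x,\Delta}\,(\Delta-x)\tag{1}$$
for some $t_{x,\Delta}\ge0$. The sum ranges over the finitely many instantaneous reductions that can be reached instantaneously from $\mu$.

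*Proof.* See the Appendix. ∎

Let $\iota_c(\mu)$ be the mass of the configurations in which $c$ is idle. An instantaneous derivation never increases $\iota_c$. Call it *quiet* if it contains no broadcast on an idle free channel; equivalently, if it leaves every $\iota_c$ unchanged. By Lemma 2.2(2), a quiet derivation $\mu\Rightarrow_i\mu'$ gives a quiet derivation $\mu|W\Rightarrow_i\mu'|W$ for every $W$.

### 2.4. Behavioural equivalence

The basic observation is the exposure of a channel, as in [4]. The *barb* of $\Delta$ on $c$ is
$$\beta_c(\Delta)=\sup\{1-\iota_c(\Delta'):\Delta\Rightarrow\Delta'\}.$$
By Lemma 2.3, $\beta_c(\Delta)=\sum_x\Delta(x)\beta_c(x)$.

**Definition 2.4.** *Reduction barbed congruence* $\simeq$ is the largest symmetric relation on distributions such that $\Delta\simeq\Theta$ implies:

- $\beta_c(\Delta)=\beta_c(\Theta)$ for every $c$;
- if $\Delta\Rightarrow\Delta'$, then $\Theta\Rightarrow\Theta'$ for some $\Theta'\simeq\Delta'$;
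- $\Delta|W\simeq\Theta|W$ for every closed term $W$.

This is the definition of [14, 4], read on distributions in the manner of Deng and Hennessy [8]. Contexts need not be tame. Proposition 4.8 shows that the use of distributions changes nothing for coin-free configurations.

## 3. Extensional semantics

Fix a finite set $C$ of channels, and consider configurations whose channels lie in $C$.

### 3.1. Extensional actions

There are two kinds of action $\alpha$.

- *Input.* For $c\in C$, we write $x\xrightarrow{E:c?v}x'$ if $E(x)=E$ and $x'$ results from a $c?v$-transition of $x$, with the environment updated.
- *Time.* We write $x\xrightarrow{\sigma(o)}x'$ if $x\to_\sigma x'$ and $o$ lists the views in $x$ of the channels of $C$.

We write $\mu\xrightarrow\alpha\mu'$ if $\mu=\sum_kq_kx_k$ and $\mu'=\sum_kq_kx_k'$, where $q_k\ge0$ and $x_k\xrightarrow\alpha x_k'$. The *outcomes* of a measure are
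$$
\begin{aligned}
O_m(\mu)&=\{(\mu_1,\dots,\mu_m):\mu\Rightarrow_i\mu_1+\dots+\mu_m\}&&(m\ge1),\\
O_\alpha(\mu)&=\{\mu':\mu\Rightarrow_i\mu_1+\mu_2,\ \mu_1\xrightarrow\alpha\mu_3\Rightarrow_i\mu'\}&&(\alpha\text{ an input}),\\
O_\alpha(\mu)&=\{\mu':\mu\Rightarrow_i\mu_1+\mu_2,\ \mu_1\xrightarrow\alpha\mu'\}&&(\alpha\text{ timed}).
\end{aligned}
$$
Thus a measure may be split into parts, or a part of it may perform an action. By Lemma 2.3, each of these sets $O(\mu)$ is a nonempty polytope, and is the Minkowski sum
$$O(\mu)=\sum_x\mu(x)\,O(x).\tag{2}$$

### 3.2. Bisimulation equivalence

**Definition 3.1.** A symmetric relation $\mathcal R$ on measures is a *bisimulation* if $\mu\mathrel{\mathcal R}\nu$ implies:

1. $|\mu|=|\nu|$, and $\iota_c(\mu)=\iota_c(\nu)$ for all $c\in C$;
2. every tuple in $O_m(\mu)$ is related componentwise to a tuple in $O_m(\nu)$, for all $m$;
3. every measure in $O_\alpha(\mu)$ is related to a measure in $O_\alpha(\nu)$, for all $\alpha$.

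We write $\approx$ for the largest bisimulation.

For coin-free terms it is enough to relate single configurations.

**Lemma 3.2.** Let $\mathcal R$ be a symmetric relation on coin-free configurations. Suppose that $x\mathrel{\mathcal R}y$ implies $E(x)=E(y)$ and the following.

- If $x\to_ix'$, then $y\to_i^*y'$ with $x'\mathrel{\mathcal R}y'$.
- If $x\xrightarrow\alpha x'$ is an input, then $y\to_i^*\xrightarrow\alpha\to_i^*y'$ with $x'\mathrel{\mathcal R}y'$.
- If $x\xrightarrow\alpha x'$ is timed, then $y\to_i^*\xrightarrow\alpha y'$ with $x'\mathrel{\mathcal R}y'$ or $x'\approx y'$.

Then $\mathcal R\subseteq{\approx}$.

*Proof.* An outcome of a coin-free configuration is a weighted combination of endpoints of paths, and each path can be matched separately. By (2), the nonnegative combinations of pairs in $\mathcal R\cup{\approx}$ therefore form a bisimulation. ∎

**Example 3.3 (Noise absorbs noise).** Suppose that $\delta_{\mathsf{err}}=1$ and $P$ is coin-free. For every $\Gamma$,
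$$\Gamma\triangleright c!\langle\mathsf{err}\rangle.\mathsf{nil}\ |\ c!\langle\mathsf{err}\rangle.P\ \approx\ \Gamma\triangleright c!\langle\mathsf{err}\rangle.P.$$
Apply Lemma 3.2 to these pairs and the following ones. Whenever $\Gamma(c)$ has the form $(n,\mathsf{err})$, relate $\Gamma\triangleright\sigma.P$ to the three forms of the left side in which at least one broadcast has been made. A second broadcast of $\mathsf{err}$ does not change such a $\Gamma$, and after the time step both sides are identical.

**Example 3.4 (Why inputs record $E$).** The input actions of [4] do not carry the set $E$, but it is needed. Let all transmission times be 1, and put
$$S=c!\langle\mathsf{ok}\rangle.a!+\lfloor c?(z).\mathsf{nil}\rfloor\mathsf{nil},\qquad S'=S+\lfloor c?(z).a!\rfloor\mathsf{nil}.$$
Compose each with $c!\langle\mathsf{err}\rangle.\mathsf{nil}$ in the idle environment. Without the label $E$ the results are bisimilar: $S$ imitates the extra reception of $S'$ by broadcasting first, and $\mathsf{err}$ is delivered in every case.

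Now add the context $c!\langle\mathsf{ok}\rangle.([\mathsf{exp}(a)]\,e!,\mathsf{nil})+\lfloor c?(z).\mathsf{nil}\rfloor\mathsf{nil}$. It reaches its test only if it is the first to broadcast on $c$, and in that case $S'$ can go on to expose $a$ while $S$ cannot. So only $S'$ yields a barb on $e$. For this reason we do not rely on the soundness theorem of [4].

### 3.3. Linear structure

A *fragment* is a set $\mathcal W$ of closed terms, with free channels in $C$, that contains $\mathsf{nil}$ and is closed under $|$ and under all transitions. The set of all terms over $C$ is a fragment. Since outcomes stay inside a fragment, bisimilarity can be computed within it.

Fix a fragment. Let $M$ be the real vector space whose basis consists of the configurations over $C$ with term in $\mathcal W$. Let $M_0$ be the subspace of vectors whose coefficients sum to zero. A subspace is a *submodule* if it is closed under $\xi\mapsto\xi|W$ for all $W\in\mathcal W$.

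For subspaces $I,J\subseteq M_0$, say that a pair of measures $(\mu,\nu)$ *progresses to* $(I,J)$ if it satisfies clause 1 of Definition 3.1 and
$$
\begin{aligned}
O_m(\mu)+I^m&=O_m(\nu)+I^m&&\text{for all }m,\\
O_\alpha(\mu)+I&=O_\alpha(\nu)+I&&\text{for inputs }\alpha,\\
O_\alpha(\mu)+J&=O_\alpha(\nu)+J&&\text{for timed }\alpha.
\end{aligned}
$$
Although it quantifies over schedulers, this condition is linear in $\mu-\nu$.

**Proposition 3.5.** There is a subspace $G(I,J)\subseteq M_0$, monotone in $I$ and $J$, such that $(\mu,\nu)$ progresses to $(I,J)$ if and only if $\mu-\nu\in G(I,J)$.

*Proof.* Let $A,A'$ be nonempty polytopes and $L$ a subspace. The images of $A$ and $A'$ modulo $L$ are polytopes. By separation, $A+L=A'+L$ if and only if $\max_A\varphi=\max_{A'}\varphi$ for every linear functional $\varphi$ that vanishes on $L$. By (2),
$$\max_{O(\mu)}\varphi=\sum_x\mu(x)\max_{O(x)}\varphi,$$
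and the right side defines a linear functional on $M$. Clause 1 is also given by linear functionals. Take $G(I,J)$ to be the common kernel of all these functionals. Enlarging $I$ or $J$ only removes functionals from the list. ∎

Let $\Phi(J)$ be the largest subspace $I$ with $I\subseteq G(I,J)$, that is, the sum of all such subspaces. It describes bisimilarity during the current slot, with $J$ as the criterion for the next slot. The operator $\Phi$ is monotone. Let $B$ be the span of $\{\mu-\nu:\mu\approx\nu\}$.

**Corollary 3.6.** We have $\mu\approx\nu$ if and only if $\mu-\nu\in B$. Moreover $B\subseteq\Phi(B)$, and $J\subseteq\Phi(J)$ implies $J\subseteq B$.

*Proof.* Bisimilar pairs progress to $(B,B)$, so $B\subseteq G(B,B)$, and hence $B\subseteq\Phi(B)$. Whenever $I\subseteq G(I,I)$, the relation $\mu-\nu\in I$ is a bisimulation, so $I\subseteq B$. The case $I=B$ gives the first claim. Finally, if $J\subseteq I=\Phi(J)$, then $I\subseteq G(I,J)\subseteq G(I,I)$. ∎

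## 4. Full abstraction

This section concerns the whole calculus. Tameness is not assumed.

### 4.1. Soundness

We prove contextuality in a stronger form, which the decision procedure will need.

**Theorem 4.1.** If $J\subseteq M_0$ is a submodule, then so is $\Phi(J)$.

*Proof.* Put $I=\Phi(J)$, and write $\mu\equiv\nu$ for $\mu-\nu\in I$. Let $I'$ be the submodule generated by $I$. We show that $\mu\equiv\nu$ implies that $(\mu|W,\nu|W)$ progresses to $(I',J)$. Proposition 3.5 then gives $I'\subseteq G(I',J)$, so $I'=I$.

Clause 1 is immediate. Note that if $x\equiv\Theta$, then every configuration of $\Theta$ has exposed set $E(x)$. Write $\mu\lhd\nu$ if
$$\mu=\sum_kq_k\,(x_k|W_k)\quad\text{and}\quad\nu\Rightarrow_i\sum_kq_k\,(\Theta_k|W_k),\qquad q_k\ge0,\ x_k\equiv\Theta_k .$$
This relation is closed under nonnegative combinations, and $\mu\lhd\nu'$ with $\nu\Rightarrow_i\nu'$ implies $\mu\lhd\nu$. We establish four facts.

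**(A)** *If $\mu\equiv\nu$, then $\mu|W\lhd\nu|W$.*

Split $\mu$ into its points. This is matched by $\nu\Rightarrow_i\sum_x\mu(x)\Theta_x$ with $x\equiv\Theta_x$. Both ends of this derivation are $\equiv\mu$, so it is quiet, and it can be performed beside $W$.

**(B)** *If $x\equiv\Theta$ and $x\xrightarrow\alpha x'$ with $\alpha=E{:}c?v$, then*
$$\Theta\Rightarrow_i\Theta_1\xrightarrow\alpha\Theta_2\Rightarrow_i\Theta'\equiv x',$$
*and both instantaneous derivations are quiet.*

The matching outcome has mass 1, so nothing is discarded. The exposed set is $E$ throughout $\Theta$ and $\Theta_1$, and $E\cup\{c\}$ throughout $\Theta_2$ and $\Theta'$.

**(C)** *If $x\equiv\Theta$ and $x|W\to_i\Xi$, then $\Xi\lhd\Theta|W$.*

Let $E=E(x)$. There are four cases.

- The configuration $x$ makes a quiet reduction to $\Delta'$, and $\Xi=\Delta'|W$. The match $\Theta\Rightarrow_i\Theta'\equiv\Delta'$ is quiet. Perform it beside $W$, and apply (A).
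- The term $W$ makes a $\tau$-transition. By Lemma 2.2(2), it has the same transition beside every configuration of $\Theta$.
- The configuration $x$ broadcasts on $c\notin E$ and becomes $x'$, while $W$ reacts by becoming $W'$. In the match $\Theta\Rightarrow_i\Theta'\equiv x'$ the exposed set goes from $E$ to $E\cup\{c\}$. Compose each configuration of this derivation with $W$ if $c$ is idle in it, and with $W'$ otherwise. Quiet steps remain steps. Every other step is a broadcast of some value on $c$ from exposed set $E$, and by Lemma 2.2(2) $W$ can react to it by becoming $W'$. Hence $\Theta|W\Rightarrow_i\Theta'|W'$.
- The term $W$ performs $c!v$ and becomes $W'$, while $x\xrightarrow{E:c?v}x'$. By (B) and Lemma 2.2(2),
$$\Theta|W\Rightarrow_i\Theta_1|W\Rightarrow_i\Theta_2|W'\Rightarrow_i\Theta'|W'.$$

**(D)** *Let $x\equiv\Theta$ and $x|W\xrightarrow\alpha x'|W'$, where $x\xrightarrow\alpha x'$. Then $\Theta|W\Rightarrow_i\xrightarrow\alpha\Xi$, where $x'|W'\lhd\Xi$ if $\alpha$ is an input, and $x'|W'-\Xi\in J$ if $\alpha$ is timed.*

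For an input take $\Xi=\Theta_2|W'$ from (B). For $\alpha=\sigma(o)$ there is a match $\Theta\Rightarrow_i\Theta_1\xrightarrow\alpha\Theta'$ with $x'-\Theta'\in J$. Its first part is quiet, because $o$ determines the exposed set. By Lemma 2.2(2,3), $\Theta_1|W\xrightarrow\alpha\Theta'|W'$. Since $J$ is a submodule, $(x'-\Theta')|W'\in J$.

Now let $\mu\equiv\nu$. By (A) and (C), every instantaneous derivative $\mu'$ of $\mu|W$ satisfies $\mu'\lhd\nu|W$. Given a splitting of $\mu'$, share each term $q_k(x_k|W_k)$ among the parts, and share $q_k(\Theta_k|W_k)$ in the same proportions. Corresponding parts differ by an element of $I'$, and are again related by $\lhd$. This matches the outcomes in $O_m$.

Applying (D) to a part matches timed outcomes modulo $J$. Applying (D) and then (C) matches input outcomes modulo $I'$. The converse inclusions follow by symmetry. ∎

**Lemma 4.2.** Measures that are bisimilar over $C$ are bisimilar over every finite $C'\supseteq C$.

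*Proof.* See the Appendix. ∎

**Theorem 4.3 (Soundness).** $\Delta\approx\Theta$ implies $\Delta\simeq\Theta$.

*Proof.* We check Definition 2.4 for the relation "bisimilar over some $C$".

*Contextuality.* By Lemma 4.2 we may assume that $C$ contains the channels of the context. Work in the fragment of all terms over $C$, and let $B'$ be the submodule generated by $B$. By Theorem 4.1, $\Phi(B')$ is a submodule, and it contains $\Phi(B)\supseteq B$. So $B'\subseteq\Phi(B')$, and Corollary 3.6 gives $B'=B$.

*Reduction closure.* An instantaneous step is matched by clause 2 with $m=1$. For a timed step, split off the mass that moves, and match its action by clause 3. By clause 1 the match discards nothing. Now add the two parts, using Corollary 3.6.

*Barb preservation* follows from reduction closure and clause 1. ∎

### 4.2. Completeness

All auxiliary channels in the tests below are fresh.

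**Lemma 4.4.** Let $\Delta\simeq\Theta$. Then $\iota_c(\Delta)=\iota_c(\Theta)$ for all $c$. If both distributions consist of stable configurations, and all configurations of $\Delta$ have views $o$, then so do all configurations of $\Theta$.

*Proof.* The test $[\mathsf{exp}(c)]\,\mathsf{nil},e!$ can be evaluated at once, and must be evaluated in the current slot. Composed with $x$, it therefore has $\beta_e=\iota_c(x)$.

For the second claim we adapt a test from [4]:
$$c[z].([z=v]\,a!,\mathsf{nil})\ \ |\ \ \sigma^2.[\mathsf{exp}(a)]\,e!,\mathsf{nil}.$$
Compose it with a stable configuration in which $c$ is exposed. Channel $a$ can be exposed two slots later exactly when $v$ is delivered at the first time step. So $\beta_e$ is 1 if $\Gamma(c)=(1,v)$, and 0 otherwise. ∎

**Lemma 4.5.** If $\Delta\Rightarrow_i\Delta'\simeq\Theta$ and $\Theta\Rightarrow_i\Theta'\simeq\Delta$, then $\Delta\simeq\Theta$.

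*Proof.* The pairs $(\Delta,\Theta)$ satisfying the hypothesis form a symmetric relation containing $\simeq$. We have
$$\iota_c(\Delta)\ge\iota_c(\Delta')=\iota_c(\Theta)\ge\iota_c(\Theta')=\iota_c(\Delta).$$
So both derivations are quiet, and the relation is contextual. The same chain with $\beta_c$ in place of $\iota_c$ gives barb preservation. A derivation from $\Delta$ is matched by $\Theta'$, and hence by $\Theta$. ∎

The next lemma removes the remains of a test, and conditions on its result. Let $D$ be a finite set of channels containing $d$ and $e$, and put
$$\mathit{Flag}=\mathsf{fix}\,X.\lfloor d?(z).e!\rfloor X.$$
A *$D$-pair* $(x,g)$ consists of a configuration $x$ with no channel in $D$ and a configuration $g$ with all its channels in $D$. It stands for the configuration obtained by composing the terms and merging the environments. The pair is *unflagged* if $d,e$ are not channels of $g$. It is *flagged* if $g=g'|\mathit{Flag}$, where $d,e$ are not channels of $g'$.

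For a distribution $\hat\Delta$ on flagged and unflagged pairs, let $\pi\hat\Delta$ be the measure of the first components of the flagged pairs. We extend $\simeq$ to measures by setting $p\Delta\simeq p\Theta$ whenever $p\ge0$ and $\Delta\simeq\Theta$.

**Lemma 4.6 (Extraction).** $\hat\Delta\simeq\hat\Theta$ implies $\pi\hat\Delta\simeq\pi\hat\Theta$.

*Proof.* See the Appendix. ∎

**Theorem 4.7 (Completeness).** For distributions over $C$, $\Delta\simeq\Theta$ implies $\Delta\approx\Theta$.

*Proof.* We show that $\simeq$, on measures over $C$, is a bisimulation. Clause 1 follows from Lemma 4.4.

Let $\mathit{Clock}=\mathsf{tic}!+\mathsf{toc}!$. While this term is intact it has both barbs, and time cannot pass. Once it has moved, it has at most one of the two barbs.

*Splitting.* Suppose $\Delta\Rightarrow_i\sum_j\mu_j$. Take flags $\mathit{Flag}_j$ on pairwise distinct channels, and put $U=\mathsf{fail}!+\sum_j\tau.\mathit{Flag}_j$. Then
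$$\Delta|U|\mathit{Clock}\ \Rightarrow\ \hat\Delta=\sum_j\mu_j|\mathit{Flag}_j|\mathit{Clock}.$$
This is matched by some $\Theta|U|\mathit{Clock}\Rightarrow\hat\Theta\simeq\hat\Delta$.

Since $\beta_{\mathsf{tic}}(\hat\Theta)=\beta_{\mathsf{toc}}(\hat\Theta)=1$, the clock is intact throughout $\hat\Theta$, and the match is instantaneous. Since $\beta_{\mathsf{fail}}(\hat\Theta)=0$, the term $U$ has become a flag in every configuration. Hence $\hat\Theta=\sum_j\nu_j|\mathit{Flag}_j|\mathit{Clock}$ with $\Theta\Rightarrow_i\sum_j\nu_j$. Lemma 4.6, applied to each flag, gives $\mu_j\simeq\nu_j$. This proves clause 2.

By clause 2, it remains to match an action $\Delta\xrightarrow\alpha\Delta'$ of a whole distribution.

*Input.* Let $\alpha=E{:}c?v$, and put
$$U=c!\langle v\rangle.\mathsf{nil}+\mathsf{fail}!+\lfloor c?(z).\mathsf{fail}!\rfloor\mathsf{nil}.$$
Then $\Delta|U|\mathit{Flag}|\mathit{Clock}\Rightarrow\Delta'|\sigma^{\delta_v}.\mathsf{nil}|\mathit{Flag}|\mathit{Clock}$.

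As before, the match is instantaneous and ends with no barb on $\mathsf{fail}$. So $U$ has broadcast $v$ in every configuration. If $c\notin E$, it did so while $c$ was idle, since an earlier broadcast on $c$ would have turned it into $c[z].\mathsf{fail}!$.

Grouping the steps before and after this broadcast gives $\Theta\Rightarrow_i\Theta_1$, an input of $v$ on $c$ leading to $\Theta_2$, and $\Theta_2\Rightarrow_i\Theta'$. By Lemma 4.6, $\Theta'\simeq\Delta'$. By Lemma 4.4, the exposed set is $E$ in $\Theta$ and $E\cup\{c\}$ in $\Theta'$. It is therefore $E$ throughout $\Theta_1$, so the input has label $\alpha$.

*Time.* Let $\alpha=\sigma(o)$. By Lemma 2.2(4), choose $\Theta\Rightarrow_i\Theta_1$ with $\Theta_1$ stable. As $\Delta$ is stable, clause 2 gives $\Delta\simeq\Theta_1$. By Lemma 4.4, $\Theta_1\xrightarrow{\sigma(o)}\Theta'$ for a unique $\Theta'$.

Put $U=\sigma.(\tau.\mathit{Clock}+\mathsf{fail}!)$. Then $\Delta|U|\mathit{Flag}\Rightarrow\Delta'|\mathit{Clock}|\mathit{Flag}$. In the match from $\Theta_1$, the three barbs force $U$ to have become an intact $\mathit{Clock}$, so exactly one slot has passed. Lemma 4.6 gives $\Theta'\Rightarrow_i\Theta''\simeq\Delta'$. Symmetrically, $\Delta'\Rightarrow_i\Delta''\simeq\Theta'$. By Lemma 4.5, $\Delta'\simeq\Theta'$. ∎

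Let $\simeq_0$ be defined as in [4], on single coin-free configurations. That is, it is the largest symmetric relation that preserves barbs, matches each reduction by a sequence of reductions, and is closed under coin-free parallel contexts.

**Proposition 4.8.** For coin-free configurations, $x\simeq_0y$ if and only if $x\simeq y$.

*Proof.* See the Appendix. ∎

## 5. Decidability

### 5.1. Networks as polynomials

**Lemma 5.1.** From finitely many tame terms one can compute, in primitive recursive time, a finite set $S$ of components and positive integer weights $\|s\|$ for $s\in S$, with the following properties.

1. The multisets over $S$ form a fragment containing the given terms.
2. Let the weight of a configuration be the sum of the weights of its components, and let $K=\max_s\|s\|$. Instantaneous reductions and inputs never increase weight. A time step multiplies it by at most $K$.

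*Proof.* See the Appendix. ∎

We work in this fragment, with $C$ the set of channels of the input. Let $\mathit{Env}$ be the finite set of environments over $C$. Configurations are elements of $\mathit{Env}\times\mathbb N^S$. So $M$ is the free module of rank $|\mathit{Env}|$ over the polynomial ring $\mathbb R[S]$, and "submodule" has its usual meaning. By Section 4, $B$ is a submodule, and $\Delta\simeq\Theta$ if and only if $\Delta-\Theta\in B$.

**Example 5.2.** Let $\delta_{\mathsf{err}}=1$, $Z=c!\langle\mathsf{err}\rangle.\mathsf{nil}$, and $A_p=\tau.(pZ\oplus(1-p)\mathsf{nil})$. Write $|$ as a product and $\mathsf{nil}$ as 1. None of these terms listens, so the toss commutes with inputs, and $A_p\approx pZ+1-p$ in every environment. By Example 3.3, $Z^2\approx Z$. With $t=p+q-pq$ we obtain
$$A_pA_q\approx(pZ+1-p)(qZ+1-q)\approx tZ+1-t\approx A_t.$$

### 5.2. Bounding the time needed to distinguish networks

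Define $B_0=M_0$ and $B_{k+1}=\Phi(B_k)$. The space $B_k$ expresses equivalence for $k$ slots. By Theorem 4.1 it is a submodule, and by Corollary 3.6 it contains $B$. Let $M_{\le n}$ be the span of the configurations of weight at most $n$.

**Lemma 5.3 (Locality).** Let $J,J'\subseteq M_0$ be subspaces with $J\cap M_{\le Kn}\subseteq J'$. Then $I=\Phi(J)\cap M_{\le n}$ satisfies $I\subseteq G(I,J')$. In particular $I\subseteq\Phi(J')$.

*Proof.* Write $\xi\in I$ as $\mu-\nu$, where $\mu$ and $\nu$ are its positive and negative parts. This pair progresses to $(\Phi(J),J)$. By Lemma 5.1, its untimed outcomes lie in $M_{\le n}$ and its timed outcomes lie in $M_{\le Kn}$. So the differences of matching outcomes lie in $I$ and in $J'$, respectively. ∎

A sequence $x_1,\dots,x_k$ of configurations is *bad* if there are no $i<j$ and $W$ with $x_j=x_i|W$. Let $\ell(n)$ be the greatest length of a bad sequence with $\|x_j\|\le K^jn$ for all $j$.

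We use the length function theorem for Dickson's lemma ([11]; see also [21, §3.2]). In the present notation, it says that $\ell(n)$ is finite and
$$\ell(n)\le F_\omega\big(f(|\mathit{Env}|+|S|+K+n)\big)\tag{3}$$
for a fixed primitive recursive function $f$. Here $F_\omega$ is the Ackermann function of the fast-growing hierarchy.

**Theorem 5.4.** If $k>\ell(n)$, then $B_k\cap M_{\le n}=B\cap M_{\le n}$.

*Proof.* For $0\le j\le k$, let $L_j$ be the submodule generated by
$$\bigcup_{i\le j}\big(B_{k-i}\cap M_{\le K^in}\big).$$
These form an ascending chain. We claim that $L_j=L_{j+1}$ for some $j<k$.

Suppose not. Order configurations first by weight, then lexicographically by their vectors of multiplicities, and then by environment. This is a well-order, and it is preserved by composition with any $W$. The *leading configuration* of a nonzero vector is the largest one in its support.

For $1\le j\le k$, the set $(L_j\setminus L_{j-1})\cap M_{\le K^jn}$ is nonempty, since it contains a generator of $L_j$. Choose in it a vector $\xi_j$ whose leading configuration $x_j$ is least, and scale it to have leading coefficient 1.

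Suppose that $x_j=x_i|W$ with $i<j$. Then $\xi_i|W$ lies in $L_{j-1}$ and has leading configuration $x_j$, so it also lies in $M_{\le K^jn}$. Hence $\xi_j-\xi_i|W$ belongs to the set from which $\xi_j$ was chosen, and has a smaller leading configuration. This is impossible. So $x_1,\dots,x_k$ is bad, which contradicts $k>\ell(n)$. The claim follows.

Now fix $j<k$ with $L_j=L_{j+1}$. For each $i\le j$,
$$B_{k-i-1}\cap M_{\le K^{i+1}n}\subseteq L_{j+1}=L_j.$$
By Lemma 5.3, $B_{k-i}\cap M_{\le K^in}\subseteq\Phi(L_j)$. Thus $\Phi(L_j)$ contains all the generators of $L_j$. By Theorem 4.1 it is a submodule, so $L_j\subseteq\Phi(L_j)$. Corollary 3.6 gives $L_j\subseteq B$, and in particular $B_k\cap M_{\le n}\subseteq B$. ∎

### 5.3. The decision procedure

ACKERMANN is the class of problems decidable in time $F_\omega(f(N))$, where $N$ is the input size and $f$ is primitive recursive. The class is unchanged if a primitive recursive function is applied to this time bound [21, §4]. Hardness is understood under primitive recursive reductions.

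**Theorem 5.5.** Given rational distributions $\Delta,\Theta$ of tame configurations, it is decidable whether $\Delta\simeq\Theta$. The problem is in ACKERMANN.

*Proof.* Compute $S$ and $K$, a bound $n$ on the weights in $\Delta$ and $\Theta$, and by (3) a number $k>\ell(n)$. By full abstraction and Theorem 5.4, $\Delta\simeq\Theta$ if and only if $\Delta-\Theta\in B_k$.

This holds if and only if there are subspaces $I_j\subseteq M_0\cap M_{\le K^{k-j}n}$, for $0\le j\le k$, such that
$$\Delta-\Theta\in I_k\qquad\text{and}\qquad I_{j+1}\subseteq G(I_{j+1},I_j)\quad(j<k).\tag{4}$$
Indeed, (4) implies $I_j\subseteq B_j$ by induction. Conversely, by Lemma 5.3 one may take $I_j=B_j\cap M_{\le K^{k-j}n}$.

Let $h$ be the number of configurations of weight at most $K^kn$. We express the existence of these subspaces in the first-order theory of the real field.

- Each subspace is the column space of an $h\times h$ matrix of unknowns.
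- Each inclusion in (4) says that all pairs of measures in $M_{\le K^{k-j-1}n}$ with difference in $I_{j+1}$ progress to $(I_{j+1},I_j)$.
- There are finitely many actions, and membership in an outcome set is expressed using (1).
- Only splittings with $m\le h$ are needed. For if the splitting of $\mu'$ into its points is matched by measures $\nu_x$, then any splitting $\mu'=\sum_l\mu_l$ is matched by $\nu_l=\sum_x\frac{\mu_l(x)}{\mu'(x)}\nu_x$.

The size of the sentence is primitive recursive in $k$ and the input. Tarski's procedure [23] decides it in primitive recursive time. ∎

**Corollary 5.6.** Each fragment given by Lemma 5.1 has a finite set of valid equations between distributions from which all its valid equations follow by parallel composition and real linear combination.

*Proof.* By Hilbert's basis theorem the submodule $B$ is finitely generated. Each nonzero generator lies in $M_0$, so it is a multiple of a difference of two distributions. ∎

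## 6. Lower bounds

In this section the values are $\mathsf{ok}$ and $\mathsf{err}$, both with transmission time 1, so all channels are idle at the start of each slot. All terms are coin-free and start in the idle environment.

A counter is represented by a population of identical stations. To decrement it, they race to broadcast. The winner terminates, and the others, which hear it, survive.

### 6.1. One private channel

**Theorem 6.1.** Restriction-free terms can simulate any Minsky machine, and it is undecidable whether such a term has a given barb. For terms $\nu c{:}\mathrm{idle}.P$ with $P$ restriction-free, congruence with $\mathsf{nil}$ is undecidable.

*Proof.* Take a deterministic two-counter machine, started with both counters zero. Put
$$X=\lfloor c?(z).Y\rfloor\,\sigma^3.X,\qquad Y=c!+\lfloor c?(z).\sigma^2.X\rfloor\mathsf{nil}.$$
Each instruction $q$ gives a station $Q_q$.

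| Instruction | $Q_q$ |
|---|---|
| increment counter 1, go to $q'$ | $\tau.(\sigma^4.Q_{q'}\mid\sigma^4.X)$ |
| increment counter 2, go to $q'$ | $\tau.(\sigma^4.Q_{q'}\mid\sigma^6.X)$ |
| decrement counter 1, go to $q'$; if zero, go to $q''$ | $c!\langle\mathsf{ok}\rangle.\lfloor c?(z).\sigma^2.Q_{q'}\rfloor\sigma^2.Q_{q''}$ |
| the same for counter 2 | $\sigma^2.c!\langle\mathsf{ok}\rangle.\lfloor c?(z).Q_{q'}\rfloor Q_{q''}$ |
| halt | $\mathsf{halt}!$ |

Time is divided into frames of four slots, numbered 0 to 3. At the start of a frame, the machine state $(q,n_1,n_2)$ is represented by $Q_q$ together with $n_1$ copies of $X$ and $n_2$ copies of $\sigma^2.X$.

The stations of counter 1 listen in slot 0, and those of counter 2 in slot 2. If they hear a broadcast, they become $Y$ in the next slot. If there is at least one $Y$, one of them must broadcast before time can pass, and the others and the controller receive. If there is none, the controller times out. Each frame therefore executes one instruction exactly, and there is a barb on $\mathsf{halt}$ if and only if the machine halts.

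Now restrict $c$. If the machine halts, this barb distinguishes the term from $\mathsf{nil}$. Otherwise no derivative $W$ ever broadcasts or listens on a free channel, and Lemma 3.2 applies to the pairs $(\Gamma\triangleright W,\ \Gamma\triangleright\mathsf{nil})$ and their converses. ∎

### 6.2. Ackermann-hardness

On public channels the environment can interfere with a race, and the counters become faulty. They are still strong enough to match our upper bound.

**Theorem 6.2.** Reduction barbed congruence on tame terms is ACKERMANN-complete. Hardness holds already for coin-free, restriction-free terms.

*Proof.* Control-state reachability in lossy counter machines, started from zero, is ACKERMANN-hard ([22]; [21, §3.2]). Read a path of such a machine backwards, keeping track of the least counter values needed to complete it. Decrements become increments, zero tests remain zero tests, and increments become *truncated decrements* $n\mapsto\max(n-1,0)$. At the end all counters must be zero, which further zero tests can check.

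So the following problem is ACKERMANN-hard. Given a nondeterministic machine with increments, truncated decrements and zero tests, started in $q_0$ with all counters zero, can it reach the state $q_f\ne q_0$?

We use a channel $t$ for each transition $t$ of the machine, and channels $\mathsf{ack}$ and $\mathsf{out}$. Let $\mathit{Jam}=\mathsf{out}!\langle\mathsf{err}\rangle.\mathit{Jam}$. A unit of counter $j$ is $X_j=\sum_t\lfloor t?(z).R_{j,t}\rfloor X_j$, where
$$
R_{j,t}=\begin{cases}
\mathsf{ack}!+\lfloor\mathsf{ack}?(z).X_j\rfloor\mathsf{nil}&\text{if }t\text{ decrements }j,\\
\mathit{Jam}&\text{if }t\text{ tests }j\text{ for zero},\\
\sigma.X_j&\text{otherwise.}
\end{cases}
$$
For $q\ne q_f$ the controller is $Q_q=\sum_t\lfloor t?(z).T_{q,t}\rfloor Q_q$. Writing $q'$ for the target of $t$,
$$
T_{q,t}=\begin{cases}
\mathsf{nil}&\text{if }t\text{ does not leave }q,\\
\tau.(\sigma.Q_{q'}\,|\,\sigma.X_j)&\text{if }t\text{ leaves }q\text{ and increments }j,\\
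\sigma.Q_{q'}&\text{otherwise.}
\end{cases}
$$
Let $P_1$ be $Q_{q_0}$ with $Q_{q_f}=\mathsf{out}!\langle\mathsf{err}\rangle.\mathsf{nil}$, and let $P_0$ be $Q_{q_0}$ with $Q_{q_f}=\mathsf{nil}$. We claim that $P_1\simeq P_0$ if and only if $q_f$ is unreachable.

Suppose that a run $t_1,t_2,\dots$ reaches $q_f$. Compose with the context $t_1!\langle\mathsf{ok}\rangle.\sigma.t_2!\langle\mathsf{ok}\rangle.\sigma.\cdots$. The populations follow the run exactly, and no $\mathit{Jam}$ arises. So $P_1$ has a barb on $\mathsf{out}$ in this context, and $P_0$ does not.

Suppose instead that $q_f$ is unreachable, and consider any sequence of reductions and inputs. The controller and the units listen on all channels $t$ from the start of a slot. So they all react to the first such channel to be exposed, or they all time out and listen again. After reacting, they spend one further slot and then listen again together.

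In a decrement at most one unit terminates, because the first broadcast on $\mathsf{ack}$ turns the remaining racers into receivers. If that broadcast comes from the environment, none terminates. Hence, while the controller is alive and no $\mathit{Jam}$ exists, the transitions followed form a run of the machine, and each population is at least the value of its counter in that run. It follows that whenever a time step produces $Q_{q_f}$, a $\mathit{Jam}$ is present.

Relate each derivative of $P_1$ in which $Q_{q_f}$ has not yet appeared to the corresponding derivative of $P_0$. Their moves correspond exactly. When $Q_{q_f}$ appears, the two terms are $\mathsf{out}!\langle\mathsf{err}\rangle.\mathsf{nil}\,|\,\mathit{Jam}\,|\,W$ and $\mathit{Jam}\,|\,W$. These are bisimilar, by Example 3.3 and contextuality. Lemma 3.2 and Theorem 4.3 give $P_1\simeq P_0$.

ACKERMANN is closed under complement, and membership is Theorem 5.5. ∎

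## 7. Conclusions and related work

Contextual equivalence of collision-prone networks can be decided even when the stations are randomised and their number is unbounded. The worst-case cost is Ackermannian, and one private channel shared by unboundedly many stations destroys decidability. We have not treated infinite sets of values, and we do not claim that the finite basis of Corollary 5.6 can be computed.

Calculi with collisions were developed by Lanese and Sangiorgi [17], by Merro, Ballardin and Sibilio [19], and by Cerone, Hennessy and Merro [4]. Our communication rules and barbs come from [4], as does the plan of proving completeness with tests for extensional actions. Cerone and Hennessy [3] treat probabilistic networks without collisions, with sound but incomplete proof methods. These papers do not give decision procedures.

Weak bisimilarity on distributions is due to Eisentraut, Hermanns and Zhang [9]. Deng and Hennessy [8] characterised it contextually for finitary Markov automata. Our splitting clause, and the use of fresh flags to justify it, follow their work. Algorithms for finite systems appear in [10]. Hermanns, Krčál and Křetínský [13] represent a strong distribution bisimilarity on finite systems by linear algebra, and van Glabbeek, Groote and de Vink [12] prove a cancellation law for a branching one. Proposition 3.5 is a result of the same kind.

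Finite generation of congruences underlies the decidability of strong bisimilarity for basic parallel processes [6], of its state-based probabilistic version [2], and of resource bisimilarity [18]. Chains of polynomial ideals decide equivalence for polynomial automata [1], for weighted basic parallel processes [7], and for the probabilistic automata with multiset semantics of Ong and Kozen [20]. In those three settings an action transforms a polynomial into a single polynomial. Here a scheduler chooses from a polytope and internal steps are hidden; Proposition 3.5 and Theorem 4.1 are what make a chain argument possible. Bounding the level at which inequivalence appears is also the route to the Ackermannian bound of Jančar and Schmitz [15] for first-order grammars.

Two earlier decidable equivalences on Turing-complete models are strong bisimilarity and barbed congruence in HOcore [16], and a form of place bisimilarity on nets with inhibitor arcs [5]. In HOcore, too, top-level restrictions lead to undecidability. Neither result involves probabilities or abstracts from internal steps.

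## Appendix. Proofs of technical results

**Proof of Lemma 2.2.** By guardedness, each station unfolds to a finite sum of terms from the first column of the table. Claims 1–3 can be read off the table for such sums and for active receivers. The rules for $|$ and restriction preserve them.

For claim 4, give rank 0 to $\mathsf{nil}$, process variables, delays and active receivers. Give rank 1 to broadcasts, listeners and tests. Put
$$r(\tau.\textstyle\bigoplus_jp_jW_j)=1+\max_jr(W_j),\qquad r(P+Q)=\max(r(P),r(Q)).$$
Let $r$ be additive over $|$, and let it ignore $\mathsf{fix}$ and $\nu$. By guardedness, unfolding preserves rank. The required inequalities hold for each row of the table, and the structural rules preserve them. ∎

**Proof of Lemma 2.3.** Closure under nonnegative combinations is clear. To decompose a derivation from $\mu+\nu$, share each step between the two summands in proportion to their current mass on the configuration that moves.

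The sum in (1) is finite by Lemma 2.2(1,4). A derivation gives (1) by adding up its steps. Conversely, given (1), perform the steps in order of decreasing rank of $x$. When $x$ is treated, all its incoming mass has arrived, and this suffices because $\mu'(x)\ge0$. ∎

**Proof of Lemma 4.2.** For an environment $\Gamma_0$ on $C'\setminus C$, let $\mu[\Gamma_0]$ be $\mu$ with $\Gamma_0$ added to every configuration. We claim that the pairs $(\mu[\Gamma_0],\nu[\Gamma_0])$, with $\mu\approx\nu$ over $C$, form a bisimulation over $C'$.

Instantaneous reductions neither read nor change $\Gamma_0$. An action whose label disagrees with $\Gamma_0$ has only the outcome 0. Any other time action, or input on a channel of $C$, is matched by its restriction to $C$, and has the same effect on $\Gamma_0$ on both sides.

An input on a channel outside $C$ changes only $\Gamma_0$. Use clause 2 to match the part that performs it. By clause 1, the matching part has the exposed set required by the label. Use clause 2 again for the steps that follow the input. ∎

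**Proof of Lemma 4.6.** First, $\beta_e(\hat\Delta|d!)=|\pi\hat\Delta|$, so $\pi\hat\Delta$ and $\pi\hat\Theta$ have the same mass. Let $\mathcal R$ consist of the pairs of distributions $(\Delta,\Theta)$ such that $p\Delta=\pi\hat\Delta$ and $p\Theta=\pi\hat\Theta$, for some $p>0$, some $D,d,e$, and some $\hat\Delta\simeq\hat\Theta$. We show that $\mathcal R$ satisfies Definition 2.4.

*Reduction closure.* By Lemma 2.2, the two sides of a pair interact only through time, and reductions preserve being flagged or unflagged. A reduction of $(x,g)$ projects to a reduction of $x$, or leaves $x$ unchanged. Conversely, a reduction of $x$ lifts to $(x,g)$; for a timed reduction, first run $g$ until it is stable. So a derivation of $\Delta$ lifts to $\hat\Delta$, is matched by $\hat\Theta$, and the match projects to $\Theta$.

*Contextuality.* The relation $\simeq$ is invariant under permutations of channels. Given $W$, rename $D$ to fresh channels, and compose $W$ with all first components.

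*Barb preservation.* For $c\in D$ both barbs are 0. For $c\notin D$, put $H=\mathsf{fix}\,X.[\mathsf{exp}(c)]\,d!,X$. An unflagged pair composed with $H$ has $\beta_e=0$. We claim that a flagged pair $(x,g)$ composed with $H$ has $\beta_e=\beta_c(x)$.

For the lower bound, follow a derivation of $x$, postponing the test of $H$ in each slot until $c$ is exposed or time is about to pass. Once the test succeeds, $d$ and then $e$ can be exposed with certainty. For the upper bound, $e$ is exposed only after $c$ has been. Stopping a derivation at the first exposure of $c$, and projecting it to $x$, bounds that probability by $\beta_c(x)$.

Hence $p\,\beta_c(\Delta)=\beta_e(\hat\Delta|H)=\beta_e(\hat\Theta|H)=p\,\beta_c(\Theta)$. ∎

**Proof of Proposition 4.8.** The proofs of Lemmas 4.4–4.6 and Theorem 4.7 use only coin-free tests. With single configurations in place of distributions, and $m=1$, they apply to $\simeq_0$ and show that it satisfies the hypothesis of Lemma 3.2. Hence ${\simeq_0}\subseteq{\simeq}$.

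For the converse it suffices to prove the following statement, which makes $\simeq$ reduction closed on single coin-free configurations:

$(*)$ *If $x\approx\Theta$ and both are coin-free, then $x\approx y$ for every $y$ in the support of $\Theta$.*

We use induction on the rank of $x$. Splitting $\Theta$ into its points gives $x\Rightarrow_i\Xi=\sum_y\Theta(y)\Delta_y$ with $\Delta_y\approx y$. If $\Xi=x$, we are done. Otherwise, use Corollary 3.6 to cancel $x$ from $x\approx\Xi$ and normalise. This gives $x\approx\Xi'$, where $\Xi'$ is supported on proper instantaneous descendants of $x$.

Let $u$ lie in the support of $\Xi'$. Since $x\to_i^*u$, we have $\Xi'\Rightarrow_i\Xi''\approx u$. By induction, every configuration of $\Xi''$ is bisimilar to $u$. So every configuration of $\Xi'$ instantaneously reaches one that is bisimilar to $u$. As $u$ was arbitrary, Lemma 4.5 and full abstraction show that all configurations of $\Xi'$ are bisimilar. Thus $u\approx x\approx\Theta$, and the induction hypothesis for $u$ proves $(*)$. ∎

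**Proof of Lemma 5.1.** Assume that all binders in the input are distinct. An *instance* is obtained from a subterm of the input by replacing free process variables, recursively, with their $\mathsf{fix}$-terms, and free data variables with values. There are at most exponentially many instances.

By inspection of the rules, every component that can arise has one of three forms:

- a sum of terms $\sigma^j.P$, where $P$ is an instance and $0\le j\le\max_v\delta_v$;
- an active receiver $c[z].P$, where $P$ is an instance except that $z$ may remain free;
- a restriction with the same structure of $|$ and $\nu$ as a restricted subterm of the input, with some state for each bound channel, and a term of one of the first two forms in each position.

The third case uses tameness. Since $+$ is idempotent, the number of such components is finite and bounded by an elementary function. Let $S$ be the closure of the initial components under all transitions.

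Let $b\ge2$ bound the number of components in a branch of any $\tau$-prefix, and put $\|s\|=b^{r(s)}$. An untimed transition replaces a component either by at most one component of no greater rank, or by at most $b$ components of smaller rank. So it does not increase weight. A time step replaces each component, of weight at least 1, by at most one component, of weight at most $K$. ∎
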